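\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Boundedness of isoperimetric fundamental domains]{Boundedness of isoperimetric fundamental domains:\\ the sharp dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that fundamental domains of least anisotropic perimeter are bounded in dimension $n\le4$, with no regularity assumption on the anisotropy. The dimension is sharp: for every $n\ge5$ there is a lower semicontinuous periodic anisotropy for which all minimizing fundamental domains of $\Z^n$ are unbounded. The same arguments show that quasiminimal sets of codimension one always separate a locally finite family of components if and only if $n\le4$, which answers a question of Labourie and Teplitskaya. For nonlocal perimeters with general kernels of fractional type, we prove boundedness in every dimension.
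\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns \emph{isoperimetric fundamental domains}, the fundamental domains of a group action which have least perimeter. We ask whether such a domain is bounded or, equivalently, whether the periodic partition it generates is locally finite. This is the property which gives access to the regularity theory of finite partitions.

The problem goes back to Choe \cite{choe}, who treated the classical perimeter on closed $3$-manifolds. Cesaroni and Novaga \cite{cn} obtained existence for a large class of perimeters, and boundedness in every dimension for two of them, the isotropic and the fractional perimeter. Their proof follows Massari and Tamanini \cite{mt} and depends on a monotonicity formula. For anisotropic perimeters, where no such formula is available, they obtained boundedness only in the plane. The later work \cite{nnp} on anisotropic tilings also finds bounded minimizers in the plane, and takes local finiteness as a hypothesis in its regularity theorem. For nonlocal perimeters, boundedness is further known for a class of integrable kernels \cite{cfn}.

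The closest result which avoids monotonicity is due to Labourie and Teplitskaya \cite{lt}. They proved that a quasiminimal set of codimension one in $\R^2$ or $\R^3$ separates a locally finite family of components, and asked whether this remains true in higher dimension.

We show that the threshold lies between dimensions four and five. For $n\le4$, the number of phases of a quasiminimal partition is locally bounded in terms of the quasiminimality constant alone (Theorem \ref{finite}). Hence isoperimetric fundamental domains are bounded for every anisotropy, both in $\R^n$ and in the universal cover of a closed manifold (Corollary \ref{bounded}). The proof alternates two operations: merging many phases at once, and applying the isoperimetric inequality on a sphere. Each round improves the rate of decay of the small phases, until an elimination argument removes them.

In dimension five this iteration has a fixed point, and we show that it is realized by a minimizer. There is a periodic lower semicontinuous weight on $\R^5$, taking two positive values, whose isoperimetric fundamental domain is unique up to integer translations and is unbounded. Examples in all higher dimensions follow (Theorem \ref{example}). These perimeters belong to the class for which existence is proved in \cite{cn}. Together, the two results settle the question of \cite{lt} in every dimension (Corollary \ref{sets}).

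Nonlocal perimeters behave differently. For every kernel admitted in the existence theorem of \cite{cn}, and in every dimension, isoperimetric fundamental domains are bounded (Theorem \ref{nonlocal}).

We point out one case which we do not decide. The weight in our example is discontinuous, and boundedness for general \emph{continuous} anisotropies, in particular for a fixed norm, remains open when $n\ge5$. The example shows that a proof would have to use more than quasiminimality.

\smallskip
Section \ref{secnot} fixes the definitions. Section \ref{secfin} treats dimensions $n\le4$, Section \ref{secex} contains the construction for $n\ge5$, and Section \ref{secnl} deals with nonlocal perimeters.

\section{Notation and setting}\label{secnot}

Throughout, $n\ge2$ and $\T^n=\R^n/\Z^n$. A \emph{fundamental domain} is a measurable set $D\subset\R^n$ whose translates $D+g$, $g\in\Z^n$, partition $\R^n$ up to null sets. It is \emph{isoperimetric} if it minimizes the given perimeter among fundamental domains. Bounded means bounded up to a null set. Thus $D$ is bounded exactly when only finitely many translates meet the unit cube in positive measure.

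\subsection{Perimeters}
An \emph{anisotropy} is a Borel function $\phi(x,\nu)$ which is $\Z^n$-periodic in $x$, is a norm in $\nu$, and satisfies $\Lambda^{-1}|\nu|\le\phi(x,\nu)\le\Lambda|\nu|$ for some $\Lambda\ge1$. We set
\[
\Per_\phi(E)=\int_{\partial^*E}\phi(x,\nu_E)\,d\HH^{n-1},
\]
with the value $+\infty$ if $E$ does not have finite perimeter. We write $\Per_a$ when $\phi=a(x)|\nu|$, and $\Per$ for the Euclidean perimeter. If $\phi$ is lower semicontinuous then so is $\Per_\phi$, and the existence theorem of \cite{cn} applies. We refer to \cite{afp,maggi} for sets of finite perimeter.

As in \cite{cn}, a \emph{kernel} is an even measurable function $K$ such that, for some $c>0$ and $s\in(0,1)$,
\begin{equation}\label{kernel}
\min(1,|h|)K(h)\in L^1(\R^n),\qquad K(h)\ge c|h|^{-n-s}.
\end{equation}
We put $J(A,B)=\int_A\int_BK(x-y)\,dy\,dx$ and $\Per_K(E)=J(E,\R^n\setminus E)$.

\subsection{Partitions}
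A \emph{Caccioppoli partition} of a ball $B$ is a finite or countable partition $\{E_i\}$ with $\sum_i\Per(E_i,B)<\infty$. We identify each phase $E_i$ with its set of points of density one, and write
\[
\Gamma_{ij}=B\cap\partial^*E_i\cap\partial^*E_j,\qquad \Gamma=\bigcup_{i\ne j}\Gamma_{ij}.
\]
We call $\Gamma$ the \emph{interface}. By \cite[Theorem 4.17]{afp}, $\HH^{n-1}$-almost every point of $B$ lies in exactly one phase or in $\Gamma_{ij}$ for exactly one pair $\{i,j\}$.

\begin{definition}
The partition is \emph{$M$-quasiminimal}, where $M\ge1$, if
\[
\HH^{n-1}(\Gamma\setminus\Gamma')\le M\,\HH^{n-1}(\Gamma'\setminus\Gamma)
\]
whenever $\Gamma'$ is the interface of a Caccioppoli partition $\{F_i\}$ with $\bigcup_i(E_i\Delta F_i)\Subset B$.
\end{definition}

If $D$ is a fundamental domain of finite perimeter, let $\Gamma_D\subset\T^n$ be the projection of the interface of $\{D+g\}$. Then
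\begin{equation}\label{energy}
\Per_\phi(D)=2\int_{\Gamma_D}\phi(x,\nu)\,d\HH^{n-1}.
\end{equation}

\begin{proposition}\label{quasi}
If $D$ is isoperimetric for $\Per_\phi$, then $\{D+g\}$ is $\Lambda^2$-quasiminimal in every ball $B$ of radius less than $1/2$.
\end{proposition}

\begin{proof}
Given a competitor $\{F_g\}$ in $B$, replace the tiling by $\{F_{g-h}+h\}_g$ in each ball $B+h$, $h\in\Z^n$. The result is the tiling generated by another fundamental domain. The normals to $\Gamma$ and $\Gamma'$ agree up to sign almost everywhere on $\Gamma\cap\Gamma'$. Hence \eqref{energy} gives $\int_{\Gamma\setminus\Gamma'}\phi\le\int_{\Gamma'\setminus\Gamma}\phi$.
\end{proof}

\section{Local finiteness in dimension at most four}\label{secfin}

\begin{theorem}\label{finite}
Let $n\le4$. There are $N_0,c_0>0$, depending only on $M$, with the following property. In an $M$-quasiminimal partition of $B_r$, at most $N_0$ phases meet $B_{r/2}$ in positive measure, and every phase which meets $B_{r/4}$ in positive measure has volume at least $c_0r^n$.
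\end{theorem}

By scaling we take $r=1$. Call $\tau\in(0,1)$ \emph{good} if $\HH^{n-1}(\Gamma\cap\partial B_\tau)=0$; almost every radius is good. For a set of indices $I$ let
\[
m_i(\tau)=\HH^{n-1}(E_i\cap\partial B_\tau),\qquad \theta_I(\tau)=\sum_{i\notin I}m_i(\tau).
\]
Given a set of indices $S$, an index $j$ and a good radius $\tau$, we may assign $B_\tau\cap\bigcup_{i\in S}E_i$ to the phase $j$. This competitor yields
\begin{equation}\label{merge}
\sum_{\{i,l\}\subset S\cup\{j\},\ i\ne l}\HH^{n-1}(\Gamma_{il}\cap B_\tau)\le M\sum_{i\in S}m_i(\tau).
\end{equation}
Quasiminimality will be used only through \eqref{merge}.

\begin{lemma}[Decay of the small phases]\label{decay}
Let $n\le4$, $q\ge0$ and $t\in[1/2,1)$. There is $C=C(M,q,t)$ such that, for every real $N\ge1$, there are a good radius $\tau\in(t,1)$ and a set $I$ with $\#I\le N$ and $\theta_I(\tau)\le CN^{-q}$.
\end{lemma}

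\begin{proof}
The statement is trivial for $q=0$. Assume it for some $q$ and all $t$. Fix $t$ and put $t'=(1+t)/2$. We apply the assumption at $t'$ twice: with $N$, obtaining $(I,\tau)$, and with $N'=N^{q/(1+q)}$, obtaining $(I',\tau')$.

We estimate the interfaces between two phases outside $I'$ by \eqref{merge} with $S=(I')^c$. We estimate those between a phase outside $I$ and a given $j\in I'$ by \eqref{merge} with $S=I^c$. This gives
\[
\sum_{i\notin I\cup I'}\Per(E_i,B_{t'})\le 2M\theta_{I'}(\tau')+MN'\theta_I(\tau)\le Cp,\qquad p:=N^{-q^2/(1+q)}.
\]
By slicing, there is a good radius $\rho\in(t,t')$ for which the perimeters in $\partial B_\rho$ of the sets $E_i\cap\partial B_\rho$, $i\notin I\cup I'$, have sum at most $Cp$. At most one phase covers more than half of this sphere. Add it to $I\cup I'$ and call the resulting set $I_1$. Since the sphere has dimension at most three, its isoperimetric inequality gives
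\[
\sum_{i\notin I_1}m_i(\rho)^{2/3}\le Cp.
\]
Enlarge $I_1$ to $I_2$ by adding the indices of the $\lceil N\rceil$ largest terms of this sum (all of them, if there are fewer). Then $\#I_2\le5N$, and $m_i(\rho)^{2/3}\le Cp/N$ for $i\notin I_2$. Therefore
\[
\theta_{I_2}(\rho)\le C(p/N)^{1/2}p=CN^{-q'},\qquad q'=\frac12+\frac{3q^2}{2(1+q)}.
\]
Replacing $N$ by $N/5$, the case $N<5$ being trivial, we obtain the statement for $q'$. Finally
\[
q'-q=\frac{q^2-q+1}{2(1+q)}\ge\frac15\qquad\text{for all }q\ge0,
\]
so any exponent is exceeded after finitely many steps.
\end{proof}

The last step is the classical elimination argument (see \cite{mt} and \cite[Lemma 30.2]{maggi}), with the dependence on the number of phases made explicit.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\#I\le N$, $V=\bigcup_{i\notin I}E_i$ and $v(\tau)=|V\cap B_\tau|$, so that $v'=\theta_I$ almost everywhere. Sum \eqref{merge}, with $S=I^c$, over $j\in I$. With the isoperimetric inequality we get, for every good $\tau$,
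\[
c\,v(\tau)^{1-1/n}\le\Per(V,B_\tau)+\theta_I(\tau)\le2MN\theta_I(\tau).
\]
If $v(1/2)>0$, integration gives $v(3/4)\ge cN^{-n}$, and then $\theta_I(\tau)\ge cN^{-n}$ for all good $\tau>3/4$. For $N=N_0(M)$ large, this fails for the set $I$ provided by Lemma \ref{decay} with $q=n+1$ and $t=3/4$. For that set, $v(1/2)=0$.

Now fix $i$ and sum \eqref{merge}, with $S=\{i\}$, over $j\in I$. The function $w(\tau)=|E_i\cap B_\tau|$ satisfies $c\,w^{1-1/n}\le2MN_0w'$ almost everywhere in $(0,1/2)$. So $w(1/4)>0$ implies $w(1/2)\ge c_0$.
\end{proof}

\begin{corollary}\label{bounded}
Let $n\le4$. For every anisotropy, every isoperimetric fundamental domain is bounded, and has a representative $D$ with $\HH^{n-1}(\partial D\setminus\partial^*D)=0$. The same holds in the universal cover of a closed Riemannian $n$-manifold, for any Borel family of norms on the manifold uniformly comparable with the metric.
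\end{corollary}

\begin{proof}
By Proposition \ref{quasi} and Theorem \ref{finite} the tiling is locally finite, so $D$ is bounded. At each point of the support of the perimeter measure, both $D$ and its complement have positive lower density, again by Theorem \ref{finite}. This support therefore lies in the essential boundary, which agrees with $\partial^*D$ up to an $\HH^{n-1}$-null set. On a manifold, the proof of Proposition \ref{quasi} applies in finitely many bi-Lipschitz coordinate balls.
\end{proof}

\begin{remark}\label{critical}
Using the exact isoperimetric exponent of the sphere in dimension $n\ge3$, the recursion of Lemma \ref{decay} becomes
\[
q'-q=\frac{q^2-(n-3)q+1}{(n-2)(1+q)}.
\]
Its first fixed point appears at $n=5$, $q=1$. This corresponds to the $\alpha$-th phase being a tube of radius $\alpha^{-1/2}$.
\end{remark}

\section{Unbounded minimizers in dimension at least five}\label{secex}

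\begin{theorem}\label{example}
There are $A>1$ and a $\Z^5$-periodic lower semicontinuous function $a:\R^5\to\{1,A\}$ such that $\Per_a$ has exactly one isoperimetric fundamental domain up to integer translations, and this domain is unbounded. For every $n>5$ there is a lower semicontinuous anisotropy for which isoperimetric fundamental domains exist and are all unbounded.
\end{theorem}

We first describe the idea. The domain has two infinite tentacles, which run in independent directions and have radius about $\alpha^{-1/2}$ at distance $\alpha$. Normally one saves perimeter by cutting off a thin tentacle and translating it so that it fuses with a neighbouring tile. To prevent this, we cover each tentacle with short coats belonging to different translates of the other one. The coats are joined to their own tentacle by branching wires, whose thin parts are coated in turn.

In this section $c$, $C$ and $O(1)$ denote absolute constants, and $\approx$ means equality up to such factors. Points of $\T^5$ are written $(x,y,z)\in\T^2\times\T^2\times\T$. For $\sigma\in\{1,2\}$ we put $\bar\sigma=3-\sigma$, and $e_1,e_2$ is the standard basis of the $y$-plane.

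\subsection{A network in $\T^4$}
We use the half-open $4$-adic squares of $S_0=[0,1)^2$ and cubes of $Q_0=[0,1)^4$. The side of $S$ is $\ell(S)$ and its parent is $\hat S$. A square of side $4^{-d}$ is \emph{admissible} if, in each of the first $d$ places, at least one of the two coordinates of its lower left corner has an even digit in base $4$. A cube $Q=R\times S$ is \emph{admissible} if $S$ is. An admissible cube has $16\cdot12=192$ admissible children out of $256$, so
\begin{equation}\label{pack}
\sum_{Q'\subset Q\text{ admissible}}\ell(Q')^4\le4\,\ell(Q)^4.
\end{equation}

To each admissible square $S$ we attach paths $y_S^\sigma:[0,1]\to\T^2$ of constant speed $\approx\ell(S)$. We set $y_{S_0}^\sigma(t)=(\frac12,\frac12)-te_\sigma$. For $S\ne S_0$ the path does not depend on $\sigma$, and joins the centre of $S$ to the centre of $\hat S$ by two segments. It moves first vertically and then horizontally if the last horizontal digit of $S$ is even, and in the opposite order otherwise.

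\begin{lemma}\label{paths}
Every $4$-adic square which meets one of the paths is admissible. A disc of radius $r$ meets $O(1)$ paths $y_S^\sigma$ with $\ell(S)\ge r$. For each of them, the times spent in the disc are covered by $O(1)$ intervals of length $r/\ell(S)$.
\end{lemma}

\begin{proof}
All paths lie on midlines of admissible squares. Indeed, for $S\ne S_0$ the first segment stays in a column or row of admissible children of $\hat S$, and the second lies on a midline of $\hat S$. On a midline, the further digits of one coordinate are $2,0,0,\dots$. This proves the first claim.

Each segment lies on a line where one coordinate is an odd multiple of $\ell(S)/2$ or of $2\ell(S)$. For $\ell(S)\ge r$, only $O(1)$ such lines meet the disc. Each line determines $\ell(S)$ up to two choices, and $O(1)$ squares of a given side are close enough. The last claim is clear.
\end{proof}

The vector $\omega=(2^{1/3},2^{2/3})$ is badly approximable \cite[Chapter II]{schmidt}, that is,
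\begin{equation}\label{bad}
\mathrm{dist}(m\omega,\Z^2)\ge c\,m^{-1/2}\qquad\text{for all integers }m\ge1.
\end{equation}
For an integer $\alpha\ge1$, let $\xi_\alpha\in[0,1)^2$ be the fractional part of $\alpha\omega$, and define $k(\alpha)$ and $t_\alpha\in[0,1)$ by
\[
4^{k(\alpha)}\le\alpha<4^{k(\alpha)+1},\qquad t_\alpha=\frac{\alpha-4^{k(\alpha)}}{3\cdot4^{k(\alpha)}}.
\]
Let $\alpha_0=4^{k_0}$, where $k_0$ is a large absolute constant fixed below. A \emph{colour} is a pair $(\sigma,\alpha)$ with $\sigma\in\{1,2\}$ and $\alpha\ge\alpha_0$.

\begin{definition}[Wires]
A \emph{wire} $W=(Q,\sigma,\alpha,i)$ consists of an admissible cube $Q=R\times S$, a colour $(\sigma,\alpha)$ and an integer \emph{index} $0\le i\le k(\alpha)$, such that either $i=k(\alpha)$ or
\begin{equation}\label{wire}
y_{S^*}^{\bar\sigma}(t_\alpha)\in S\quad\text{for some admissible $S^*$ with }\ell(S^*)=4^{k(\alpha)-i}\ell(S).
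\end{equation}
Its \emph{size} is $r_W=4^{-\lfloor i/2\rfloor}\ell(Q)$, so that $r_W^4\approx16^{-i}\ell(Q)^4$.

If $Q\ne Q_0$, the \emph{successor} of $W$ is $(\hat Q,\sigma,\alpha,\min(i+1,k(\alpha)))$, which is again a wire. The \emph{trajectory} of $W$ is
\[
\gamma_W(t)=\big((1-t)x_{R,\alpha}+t\,x_{\hat R,\alpha},\ y_S^\sigma(t)\big),\qquad t\in[0,1],
\]
where $x_{R,\alpha}$ is the lower left corner of $R$ plus $\ell(R)\xi_\alpha$.

If $Q=Q_0$, then necessarily $i=k(\alpha)$, and we call $W$ the \emph{main wire} of its colour. Its trajectory is $\gamma_W(t)=((\alpha-t)\omega,\,y_{S_0}^\sigma(t))\in\T^4$. For $\alpha>\alpha_0$, its successor is the main wire of $(\sigma,\alpha-1)$.
\end{definition}

Each trajectory ends where that of the successor begins, and passing to the successor multiplies the size by $1$ or $4$. We write $W'\preceq W$ if $W$ is reached from $W'$ in zero or more such steps. Every wire of colour $(\sigma,\alpha)$ precedes the main wire of that colour, whose size is at most $2^{1-k_0}$ and satisfies $r^4\approx\alpha^{-2}$.

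\begin{definition}[Nodes]
The \emph{nodes} of $W=(Q,\sigma,\alpha,i)$ are the pairs $v=(W,\beta)$, where $\beta\ge1$ is an integer with $k(\beta)=\lfloor i/2\rfloor$. The node has the colour of $W$, size $r_v=r_W$ and position $\gamma_W(t_\beta)$. Let $Q_v$ be the $4$-adic cube of side $r_v$ containing this position; it is admissible by Lemma \ref{paths}.

The \emph{next node} $v^+$ is $(W,\beta+1)$ or, if $v$ is the last node of $W$, the first node of the successor. Exactly two nodes have no next node, and we call them \emph{terminal}.

The node $v$ is \emph{coated} if $\beta\ge\alpha_0$. In this case $(Q_v,\bar\sigma,\beta,0)$ is a wire, since \eqref{wire} holds with $S^*$ the square of $W$. Its first node is the \emph{anchor} of $v$.
\end{definition}

Anchors and terminal nodes are not coated. We form a graph by joining each node to its next node and to its anchor, when these exist. Adjacent nodes have sizes within a factor $4$, and positions at distance at most $Cr_v$, with $C$ independent of $k_0$.

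\begin{lemma}\label{count}
The following estimates hold.
\begin{enumerate}
\item A ball of radius $r$ in $\T^4$ contains the positions of $O(1)$ nodes of size $r$. In particular the graph has bounded degree.
\item The sum of $r_W^4$ over all wires of index $i$ is at most $C4^{-i}$.
\item Given $W$ and $j$, the sum of $r_{W'}^4$ over the wires $W'\preceq W$ with index $j$ and the same colour as $W$ is at most $Cr_W^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that, for fixed $Q=R\times S$, $\sigma$ and $i$, the integers $\alpha$ for which $(Q,\sigma,\alpha,i)$ is a wire are covered by $O(1)$ intervals of length $4^i$. This is clear for those with $k(\alpha)=i$. For the others, Lemma \ref{paths} leaves $O(1)$ choices of $S^*$ in \eqref{wire}. Each choice determines $k(\alpha)$ and confines $t_\alpha$ to $O(1)$ intervals of length $4^{i-k(\alpha)}$. The claim follows, and with \eqref{pack} it gives (2).

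For (1), let $(W,\beta)$ be a node of size $r$ in the ball. Lemma \ref{paths} leaves $O(1)$ choices for $S$, hence for $R$, $\sigma$ and $i$. It also leaves $O(1)$ choices for $\beta$, because the times $t_\beta$ have spacing $r/(3\ell(S))$. Once these are fixed, the formula for $\gamma_W$ confines $\xi_\alpha$ to $O(1)$ discs of radius $r/\ell(S)\approx2^{-i}$. By \eqref{bad}, the points $\xi_\alpha$ with $\alpha$ in an interval of length $4^i$ are $c2^{-i}$-separated. The claim therefore leaves $O(1)$ values of $\alpha$.

For (3), let $W=(R\times S,\sigma,\alpha,i)$ and $k=k(\alpha)$; we may assume $j\le i$. If $j=k$, use \eqref{pack}. If $j<k$, consider first the wires $W'$, with cubes $R'\times S'$, which reach $W$ in exactly $i-j$ steps. There are at most $16^{i-j}$ choices for $R'$. The square $S'\subset S$ contains a point $y_{S^*}^{\bar\sigma}(t_\alpha)$ with $\ell(S^*)=4^{k-i}\ell(S)\ge\ell(S)$, so there are $O(1)$ choices for $S'$. These wires contribute at most
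\[
C\,16^{i-j}\cdot16^{-j}\big(4^{j-i}\ell(S)\big)^4=C\,16^{-i}\ell(S)^4\approx r_W^4.
\]
If $i<k$ there are no other wires to count. If $i=k$, group the wires $W'$ according to the wire of index $k$ which they reach after $k-j$ steps. Apply the last estimate to each group, and then \eqref{pack}.
\end{proof}

\subsection{Construction of the domain}
We now place each node at a height $z$ comparable with its size, and thicken the graph.

Call a $4$-adic cube of $\T^4$ \emph{near} if its closure meets the closure of an admissible cube of the same side. The parent of a near cube is near. The \emph{box} of a near cube $Q$ is the interior of $Q\times(\ell(Q)/4,\ell(Q))$. If $Q$ is not near but $\hat Q$ is, the box of $Q$ is the interior of $Q\times(0,\ell(Q))$. In both cases the size of the box is $\ell(Q)$. The boxes partition $(0,1)^5$ up to a null set.

A cube has at most $C\,192^d$ descendants of generation $d$ which carry a box. Hence \eqref{pack}, with a larger constant, holds for the cubes carrying a box. In $\T^5$ the boxes accumulate only on a compact set $Z\subset\{z=0\}$, and the same count gives $\HH^4(Z)=0$.

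We shall choose a point $p_v$ in the box of $Q_v$ for each node, and draw the edges of the graph as shortest segments. Whatever the choice, an edge at $v$ has length at most $Cr_v$ and lies at height $\approx r_v$. We fix $k_0$ so large that all these lengths are less than $1/100$. The edges and boxes within distance $cr_v$ of an edge at $v$ have size $\approx r_v$. This follows from the heights and from the fact that a cube $Q$ which is not near has distance at least $\ell(Q)$ from all positions of nodes. By Lemma \ref{count}(1), there are $O(1)$ such edges and boxes.

\begin{lemma}\label{embed}
For a small absolute constant $\eta$, a negative power of $4$, one can choose distinct points $p_v\in\eta r_v\Z^5$ so that edges meet only at common endpoints and avoid all faces of dimension at most $3$ of the boxes.
\end{lemma}

\begin{proof}
Enumerate the nodes and place them in turn. When placing $v$, the obstacles are the points and edges already placed and the closed $3$-faces of the boxes. Only $O(1)$ of them can meet $p_v$ or an edge at $v$. Working in a local lift, we require $p_v$ to avoid each such obstacle $O$, and the affine hull of $O\cup\{p_w\}$ for each neighbour $w$ already placed. This preserves the required properties. The forbidden set lies in $O(1)$ hyperplanes, each containing a fraction $O(\eta)$ of the grid points of the box. So a choice is possible if $\eta$ is small.
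\end{proof}

Up to translation and dilation, only finitely many configurations now occur around a node or a box. Therefore the angles between adjacent edges, and between an edge and a face it crosses, are bounded below. Relative to the local size, so are the distances between disjoint edges, from edges to $3$-faces, and from each $p_v$ to the boundary of its box.

Fix a small $\eps>0$ and consider the following five families of sets, in this order:
\begin{enumerate}
\item the balls $B(p_v,\eps r_v)$;
\item the $\eps^2r_v$-neighbourhoods of the edges from $v$ to $v^+$;
\item the balls $B(p_v,2\eps r_v)$, for $v$ coated;
\item the $2\eps^2r_v$-neighbourhoods of the edges from $v$ to $v^+$ and to its anchor, for $v$ coated;
\item the boxes.
\end{enumerate}
From each set remove the closures of all sets in the earlier families. For $\eps$ small the remaining sets are disjoint, since tubes around distinct edges meet only inside the ball (1) at a common endpoint.

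The \emph{core} of $v$ is the union of what remains of its sets (1) and (2), and its \emph{coat} is the union of what remains of its sets (3) and (4). In both cases we take the interior of the closure. What remains of a box is a \emph{block}. Cores, coats and blocks are called \emph{pieces}, and a piece $P$ inherits the size $r_P$ of its node or box.

Thus a core is a ball with a radial rod. A coat is a spherical shell with thin radial holes, together with a sleeve around the rod and a solid stalk leading to the ball of the anchor. A block is a box with a thin neighbourhood of a graph removed. For $\eps$ small, each piece is a connected Lipschitz domain. After a translation and a dilation by $1/r_P$, it belongs to a fixed finite list. The pieces partition $\T^5$ up to a null set and are locally finite outside $Z$. Moreover $\sum_Pr_P^4<\infty$, by Lemma \ref{count}(1) and \eqref{pack}.

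Say that two sets \emph{touch} if their boundaries share a set of positive $\HH^4$ measure, and call $v$ and $v^+$ \emph{consecutive}. By construction:
\begin{itemize}
\item two cores touch exactly when their nodes are consecutive;
\item two coats touch only if their nodes are consecutive;
\item the coat of $v$ touches the cores of $v$ and of its anchor, and otherwise only cores of nodes consecutive to $v$;
\item the core of a coated node touches no block.
\end{itemize}

We organize the pieces into a tree, rooted at the block of $Q_0$, by linking every other piece $P$ to a piece $P^+$. The core of $v$ is linked to the core of $v^+$, or to the block of $Q_v$ if $v$ is terminal. The coat of $v$ is linked to the core of its \emph{anchor}. The block of $Q$ is linked to the block of $\hat Q$. Linked pieces have comparable sizes and share an area $\approx r_P^4$, and the tree has bounded degree. We write $P'\preceq P$ if $P$ lies on the path from $P'$ to the root, endpoints included; then $r_{P'}\le r_P$.

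Lift the blocks to $(0,1)^5\subset\R^5$. Lift the other pieces, working outwards along the tree, so that each lift $\tilde P$ touches the lift of $P^+$. The set
\[
D=\bigcup_P\tilde P
\]
is a fundamental domain of finite perimeter.

A core has the colour of its node. A coat has the colour of the anchor to which it is linked: if $W$ has colour $(\sigma,\alpha)$, the coat of $(W,\beta)$ has colour $(\bar\sigma,\beta)$. Let $P_{\sigma,\alpha}$ be the last core of the main wire of $(\sigma,\alpha)$. Every piece of this colour reaches $P_{\sigma,\alpha}$ through pieces of the same colour. Coats, and cores of uncoated nodes, are called \emph{exposed}.

\begin{lemma}\label{tree}
Fix a piece $P$, a colour $(\sigma,\alpha)$ and an integer $\beta$. The sum of $r_{P'}^4$ over $P'\preceq P$ is at most $Cr_P^4$ when $P'$ ranges over any one of the following families:
\begin{enumerate}
\item[(a)] the blocks;
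\item[(b)] the exposed pieces of colour $(\sigma,\alpha)$;
\item[(c)] the cores of the nodes $(W,\beta)$ of colour $(\sigma,\alpha)$.
\end{enumerate}
In particular the exposed pieces of colour $(\sigma,\alpha)$ have total boundary area at most $C\alpha^{-2}$. Moreover
\begin{equation}\label{where}
y=\alpha e_\sigma+O(1)\quad\text{on the lift of every piece of colour }(\sigma,\alpha),
\end{equation}
so $D$ is unbounded.
\end{lemma}

\begin{proof}
Case (a) is the packing estimate for boxes. In (b) and (c), if $P$ does not have colour $(\sigma,\alpha)$, then either the sum is empty or $P_{\sigma,\alpha}\preceq P$. Also, coats are leaves of the tree. So we may assume that $P$ is a core of colour $(\sigma,\alpha)$.

Then (c) follows from Lemma \ref{count}(3) with $j=2k(\beta)$ and $j=2k(\beta)+1$. For (b), uncoated nodes lie on wires of index $j<2k_0$. Such a wire has $O(1)$ nodes, and each of them is the anchor of $O(1)$ nodes. So Lemma \ref{count}(3) applies again.

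Finally, the lifted pieces follow a continuous lift of the trajectories up to a bounded error. The trajectories leading from any wire to the main wire of its colour have total length $O(1)$, by a geometric series. After that, each of the $\alpha-\alpha_0+1$ main wires changes $y$ by $-e_\sigma$, and the last one ends within bounded distance of the origin. This proves \eqref{where}.
\end{proof}

\subsection{Minimality}
A \emph{wall} is a triple $(P,P',h)$, with $h\in\Z^5\setminus\{0\}$, such that $\tilde P$ touches $\tilde P'+h$. We identify it with $(P',P,-h)$, and with the projection to $\T^5$ of the common boundary. Up to an $\HH^4$-null set, $\Gamma_D$ is the union of the walls. It therefore agrees up to a null set with the closed set $\Sigma$ formed by the walls and $Z$.

We first consider competitors obtained by translating whole pieces. Assign a label $u_P\in\Z^5$ to each piece. Call a piece $P$ other than the root \emph{cut} if $u_P\ne u_{P^+}$, and call a wall $(P,P',h)$ \emph{erased} if $u_P=u_{P'}+h$.

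\begin{proposition}\label{discrete}
The total area of the erased walls is at most $CX$, where $X=\sum_{P\text{ cut}}r_P^4$.
\end{proposition}

\begin{proof}
Subtracting a constant, we assume that the root has label $0$. Let $\lambda_\sigma(\alpha)$ be the label of $P_{\sigma,\alpha}$, and put $\lambda_\sigma(\alpha_0-1)=0$. Call $b\ge\alpha_0$ a \emph{$\sigma$-break} if $\lambda_\sigma(b)\ne\lambda_\sigma(b-1)$. A break forces a cut piece of size at least $cb^{-1/2}$ between $P_{\sigma,b}$ and $P_{\sigma,b-1}$, or between $P_{\sigma,b}$ and the root if $b=\alpha_0$. Each cut piece is used at most twice, so
\begin{equation}\label{breaks}
\sum_\sigma\ \sum_{\sigma\text{-breaks }b}b^{-2}\le CX.
\end{equation}

Call a block \emph{regular} if its label is $0$, and an exposed piece of colour $(\sigma,\alpha)$ \emph{regular} if its label is $\lambda_\sigma(\alpha)$. An irregular block precedes a cut block, and an irregular exposed piece precedes a cut piece of its own colour. By Lemma \ref{tree}(a),(b), all these pieces have total boundary area at most $CX$. From now on we count only walls whose blocks and exposed pieces are regular.

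No wall between two regular blocks is erased. There are no walls between two cores, or between a coat and the core of its anchor, because such pieces are linked when they touch. Three cases remain.

\smallskip
\emph{Case 1: an exposed piece of colour $(\sigma,\alpha)$ and a block.} If the wall is erased, then $\lambda_\sigma(\alpha)=h\ne0$. So there is a largest $\sigma$-break $b\le\alpha$, and $\lambda_\sigma(b)=h$. By \eqref{where}, the $y$-component of $h$ is $\alpha e_\sigma+O(1)$. Each break therefore accounts for $O(1)$ values $\alpha\ge b$, and each value contributes at most $C\alpha^{-2}\le Cb^{-2}$. We conclude by \eqref{breaks}.

\smallskip
\emph{Case 2: the coats of $v$ and $v^+$.} Their colours are $(\sigma,\beta)$ and $(\sigma,\beta')$ for the same $\sigma$. Either $\beta'=\beta+1$, or $\beta=4^{k+1}-1$ and $\beta'=4^{k'}$ with $|k-k'|\le1$. If the wall is erased the labels differ, so there is a $\sigma$-break $b$ with $\min(\beta,\beta')<b\le\max(\beta,\beta')$. Each break accounts for $O(1)$ values $\beta\ge b-1$, and each value contributes at most $C\beta^{-2}$. We conclude again by \eqref{breaks}.

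\smallskip
\emph{Case 3: the coat of $v$ and the core of $v$, or of a node $w$ consecutive to $v$.} These walls have area at most $Cr_v^4$, and for given $v$ they all have the same vector $h$. Those for which the cores of $v$ and $w$ have different labels contribute at most $CX$. It thus suffices to bound $\sum r_v^4$ over the \emph{bad} nodes: those whose coat is regular and shares an erased wall with their own core.

If $v=(W,\beta)$ is bad and has colour $(\sigma,\alpha)$, then \eqref{where} gives
\begin{equation}\label{key}
\text{the $y$-component of }\ u_{\mathrm{core}(v)}-\lambda_{\bar\sigma}(\beta)\ \text{ is }\ \alpha e_\sigma-\beta e_{\bar\sigma}+O(1).
\end{equation}
Since $e_1$ and $e_2$ are independent, the difference of the two labels determines $(\alpha,\beta)$ up to $O(1)$ choices.

Consider first the bad nodes for which no $\bar\sigma$-break is at most $\beta$. Then $\lambda_{\bar\sigma}(\beta)=0$, so the core has a nonzero label. Let $P$ be the first cut piece on its path to the root; it has the same label as the core. For given $P$, \eqref{key} leaves $O(1)$ triples $(\sigma,\alpha,\beta)$. By Lemma \ref{tree}(c), each triple contributes at most $Cr_P^4$. The total is at most $CX$.

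For the other bad nodes, let $b$ be the largest $\bar\sigma$-break with $b\le\beta$. On a given wire $W$, the nodes with a given value of $b$ form an interval. Split this interval after each cut core. On each resulting subinterval both $u_{\mathrm{core}(v)}$ and $\lambda_{\bar\sigma}(\beta)$ are constant, so by \eqref{key} it contains $O(1)$ bad nodes. The number of subintervals is at most one plus the number of cut cores in the interval. Moreover, the interval is empty unless $W$ has index at least $2k(b)$. By Lemma \ref{count}(2), the total contribution is at most
\[
CX+C\sum_{\text{breaks }b}\ \sum_{i\ge2k(b)}4^{-i}\le CX+C\sum_{\text{breaks }b}b^{-2}\le CX.\qedhere
\]
\end{proof}

\begin{proposition}\label{global}
There is $M$ such that every fundamental domain $D'$ of finite perimeter satisfies
\[
\HH^4(\Gamma_D\setminus\Gamma_{D'})\le M\,\HH^4(\Gamma_{D'}\setminus\Gamma_D).
\]
If the right-hand side vanishes, then $D'$ is an integer translate of $D$.
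\end{proposition}

\begin{proof}
Define $u:\R^5\to\Z^5$ by $u=g$ on $D'+g$, so that $u(\cdot+h)=u+h$ for $h\in\Z^5$. Put $Y=\HH^4(\Gamma_{D'}\setminus\Gamma_D)$ and $\delta_P=\HH^4(\Gamma_{D'}\cap P)$. The pieces are open and do not meet $\Gamma_D$, so $\sum_P\delta_P\le Y$.

Let $u_P$ be a value of $u$ whose level set has the largest volume in $\tilde P$. Every other level set occupies at most half of $\tilde P$. Summing the Poincar\'e inequality over them gives $|\tilde P\cap\{u\ne u_P\}|\le Cr_P\delta_P$. By the trace theorem in $BV$, applied to the characteristic function of this set, $u$ has inner trace $u_P$ on $\partial\tilde P$ outside a set of area at most $C\delta_P$. The constants are uniform because the pieces have finitely many shapes.

Suppose that $\tilde P$ touches $\tilde P'+h$. Outside the two exceptional sets, almost every point of the common boundary projects into $\Gamma_{D'}$ if and only if $u_P\ne u_{P'}+h$. We use this twice.

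First, if $P$ is cut, let $L_P$ be the projection of the common boundary of the lifts of $P$ and $P^+$. Then
\[
r_P^4\le C\big(\delta_P+\delta_{P^+}+\HH^4(L_P\cap\Gamma_{D'})\big).
\]
Up to null sets, the sets $L_P$ are disjoint from each other and from $\Gamma_D$. Since the tree has bounded degree, $X\le CY$.

Second, up to a null set, $\Gamma_D\setminus\Gamma_{D'}$ is contained in the union of the exceptional sets and the erased walls. By Proposition \ref{discrete}, its area is at most $CY$.

If $Y=0$, then $u$ is constant on each $\tilde P$ and no piece is cut. Hence $u$ is constant on $D$, and $D$ is an integer translate of $D'$.
\end{proof}

We now pass from quasiminimality to minimality for a weight with two values, a device noted in \cite[Section 2]{lt}.

\begin{proof}[Proof of Theorem \ref{example}]
Let $a=1$ on $\Sigma$ and $a=A:=M+1$ elsewhere. It is lower semicontinuous because $\Sigma$ is closed. By \eqref{energy} and Proposition \ref{global},
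\[
\Per_a(D')-\Per_a(D)=2A\,\HH^4(\Gamma_{D'}\setminus\Gamma_D)-2\HH^4(\Gamma_D\setminus\Gamma_{D'})\ge2\HH^4(\Gamma_{D'}\setminus\Gamma_D).
\]
So the minimizers are exactly the integer translates of $D$, which is unbounded by Lemma \ref{tree}.

For $n>5$, write points as $(x',w)\in\R^5\times\R^{n-5}$ and let $\phi=a(x')|\nu'|+\sum_{j>5}|\nu_j|$. Let $E$ be a fundamental domain of $\Z^n$ of finite perimeter, with slices $E_w\subset\R^5$. For almost every $w$, the set $E^w=\bigcup_{h\in\Z^{n-5}}E_{w+h}$ is a fundamental domain of $\Z^5$. By slicing and subadditivity,
\[
\int_{\partial^*E}a|\nu'|\,d\HH^{n-1}=\int_{\R^{n-5}}\Per_a(E_w)\,dw\ge\int_{(0,1)^{n-5}}\Per_a(E^w)\,dw\ge\Per_a(D).
\]
Next, consider the lines in the $j$-th coordinate direction which meet $E$ in positive length. They form a set of measure at least $1$ in $\R^{n-1}$, since its integer translates cover $\R^{n-1}$ up to a null set. Almost every such line meets $\partial^*E$ at least twice, so $\int_{\partial^*E}|\nu_j|\ge2$.

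Thus $\Per_\phi(E)\ge\Per_a(D)+2(n-5)$, with equality for $D\times(0,1)^{n-5}$. For any minimizer $E$, almost every $E^w$ is a translate of $D$, so $E$ is unbounded.
\end{proof}

\subsection{Quasiminimal sets}
We recall the setting of \cite{lt}. Let $\Gamma$ be a relatively closed subset of an open set $\Omega\subset\R^n$, of locally finite $\HH^{n-1}$ measure and of positive measure near each of its points. A \emph{topological competitor} in a ball $B\Subset\Omega$ centred on $\Gamma$ is a relatively closed set $F$ which agrees with $\Gamma$ outside $B$, and which separates any two points of $\Omega\setminus(B\cup\Gamma)$ separated by $\Gamma$. The set $\Gamma$ is \emph{quasiminimal} if, for some $M$, all such competitors satisfy $\HH^{n-1}(\Gamma\setminus F)\le M\HH^{n-1}(F\setminus\Gamma)$.

\begin{corollary}\label{sets}
If $n\le4$, the components of $\Omega\setminus\Gamma$ form a locally finite family for every quasiminimal set $\Gamma$. If $n\ge5$, this is false.
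\end{corollary}

\begin{proof}
Let $n\le4$. The components $E_i$ form a Caccioppoli partition of any ball compactly contained in $\Omega$. It suffices to verify \eqref{merge} in balls centred on $\Gamma$. Let $V=\bigcup_{i\in S}E_i$, $U=\bigcup_{i\notin S\cup\{j\}}E_i$ and
\[
F=(\Gamma\setminus B_\tau)\cup(\overline V\cap\partial B_\tau)\cup(\Gamma\cap\overline U).
\]
This set contains the relative boundary of each $E_i\subset U$, and that of $E_i\setminus\overline{B_\tau}$ for each $i\in S$. Hence it is a topological competitor in any slightly larger ball. Moreover $F\setminus\Gamma\subset V\cap\partial B_\tau$. By \cite[Sections 4 and 7]{lt}, in every dimension $\HH^{n-1}$-almost every point of $\Gamma$ has a neighbourhood meeting only two components. So $\Gamma\setminus F$ contains almost all of the interfaces on the left of \eqref{merge}, and \eqref{merge} follows.

Let $n\ge5$. The tiling generated by $D\times(0,1)^{n-5}$ fails to be locally finite at some point. Let $\Omega$ be the ball of radius $1/4$ around that point, and let $\Gamma$ be the support in $\Omega$ of the area measure of the interface. Since $\Sigma$ is closed, $\Gamma$ agrees with the interface up to a null set. Each component of $\Omega\setminus\Gamma$ lies in one tile, so the components are not locally finite.

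Let $F$ be a topological competitor in $B$, which we may assume to have finite measure. Each component of $\Omega\setminus F$ meets, outside $B$, at most one component of $\Omega\setminus\Gamma$. Assign it to the corresponding tile, or to an arbitrary tile if there is none. We obtain a competing Caccioppoli partition whose interface $\Gamma'$ lies in $F$. By Proposition \ref{quasi},
\[
\HH^{n-1}(\Gamma\setminus F)\le\HH^{n-1}(\Gamma\setminus\Gamma')\le\Lambda^2\HH^{n-1}(\Gamma'\setminus\Gamma)\le\Lambda^2\HH^{n-1}(F\setminus\Gamma).\qedhere
\]
\end{proof}

\section{Boundedness in the case of nonlocal perimeters}\label{secnl}

With a nonlocal perimeter, a thin part of one tile interacts with the bulk of a nearby tile, whatever lies between them. This rules out the screening used in Section \ref{secex}.

\begin{theorem}\label{nonlocal}
Let $K$ be an even kernel satisfying \eqref{kernel}. In every dimension, every isoperimetric fundamental domain $D$ for $\Per_K$ is bounded, and the partition it generates is locally finite.
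\end{theorem}

\begin{proof}
Here constants may depend on $n$, $K$ and $D$. Comparison with the unit cube gives $\Per_K(D)<\infty$. Let
\[
v(R)=|D\setminus B_R|,\qquad \eps(R)=\sup_{|x|\ge R}\int_D\min(1,|x-y|)K(x-y)\,dy.
\]
The integral is the convolution of an $L^1$ function with $\chi_D\in L^1\cap L^\infty$, so $\eps(R)\to0$ as $R\to\infty$. Fix $R_0\ge1$ with $v(R_0)\le1/2$, and let $R\ge R_0$ and $\delta\in(0,1]$.

We cut the tail of $D$ along a grid and collect the parts in one cube. For $\rho\in(R,R+\delta)$ and $\tau\in[0,1)^n$ put $Q=\tau+[0,1)^n$ and
\[
A=D\cap B_\rho,\qquad F_z=(D\setminus B_\rho)\cap(Q+z),\qquad \Theta=\sum_{z\in\Z^n}J(F_z,D\setminus F_z).
\]
If $\rho$ and $\tau$ are chosen uniformly, two points $x,y$ are separated by the sphere or by the grid with probability at most $C\delta^{-1}\min(1,|x-y|)$. We can therefore fix them so that
\begin{equation}\label{theta}
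\Theta\le C\delta^{-1}\eps(R)\,v(R).
\end{equation}
Let $F=\bigcup_z(F_z-z)\subset Q$. Then $v(R+\delta)\le|F|\le1/2$, and $A\cup(F+g)$ is a fundamental domain for every $g\in\Z^n$. By subadditivity,
\[
\Per_K(A)+\Per_K(F)\le\Per_K(A)+\sum_z\Per_K(F_z)\le\Per_K(D)+2\Theta.
\]
Since $\Per_K(A\cup(F+g))=\Per_K(A)+\Per_K(F)-2J(F+g,A)$, the minimality of $D$ gives
\begin{equation}\label{gain}
J(F,A-g)\le\Theta\qquad\text{for all }g\in\Z^n.
\end{equation}

Take first $g=0$. We have $F\subset[0,2]^n$ and $|A\cap B_{R_0}|\ge1/2$, so $J(F,A)\ge c|F|$. With $\delta=1$ we obtain $v(R+1)\le C\eps(R)v(R)$. Hence $v$ decays at least exponentially.

Next, $Q\setminus F$ is covered by at most $CR^n$ of the sets $A-g$. The embedding $W^{s,1}(Q)\subset L^{n/(n-s)}(Q)$ \cite[Theorem 6.7]{dpv} and \eqref{kernel} give $|F|^{1-s/n}\le C(|F|+J(F,Q\setminus F))$. Also $|F|\le CJ(F,Q\setminus F)$, because $|Q\setminus F|\ge1/2$. Summing \eqref{gain} and using \eqref{theta}, we find
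\[
v(R+\delta)^{1-s/n}\le CR^n\delta^{-1}v(R).
\]
Thus the numbers $v_j=v(R+1-2^{-j})$ satisfy $v_{j+1}^{1-s/n}\le CR^n2^jv_j$. By De Giorgi's iteration, $v_j\to0$ provided $v_0=v(R)\le cR^{-n^2/s}$. The exponential decay ensures this for large $R$, and then $v(R+1)=0$.
\end{proof}

\end{document}
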